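# Type II Extremal Transitions via the Quantum Cohomology of the Exceptional Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Wang and Wang proved that, for a Type II extremal transition $Y\searrow X$ of threefolds, the genus zero Gromov–Witten invariants of $X$ are regularized limits of generating functions on $Y$. We give a shorter proof, based on the quantum cohomology of the del Pezzo surface. The point invariants of the local resolution satisfy one second order differential equation, and those of the local smoothing form a singular solution of it. This replaces the case by case Picard–Fuchs computations, the reconstruction induction, and the separate theory in degree 7.

### Notation and convention

- $H(M)$ is the even cohomology with complex coefficients, $\deg$ is the complex degree, and $(\,,)$ is the Poincaré pairing.
- Curve classes are taken modulo torsion. On a del Pezzo surface their degree is the anticanonical degree.
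- All Gromov–Witten (GW) invariants have genus zero. Algebraic and symplectic invariants are identified [LT99].
- $\mathsf O$ is the ring of rational functions of $y$ that are regular at $y=0$.

## 0. Introduction

Let $\phi\colon Y\to\bar Y$ be a primitive crepant contraction of a smooth projective threefold, taking a divisor $E$ to a point $p$. Let $\mathfrak X\to\Delta$ be a smoothing of $\bar Y$ with projective general fiber $X$. This is a *Type II extremal transition* $Y\searrow X$ of degree $d=E^3$. The surface $E$ may be singular, and even non-normal.

The change of GW invariants under conifold transitions was determined by Li and Ruan [LR01]. Mi and Shoemaker [MS23] treated transitions inside toric ambient spaces. The general Type II case is the main theorem of Lee, Wang and Wang [LWW], which we reprove here.

### 0.1. Statement of main results

In §1 we attach to the transition a smooth del Pezzo threefold $X_d$ of degree $d$ and a smooth surface $S\in|-\frac12K_{X_d}|$. Let $Y_d=\mathbb P_S(K_S\oplus\mathcal O)$. It has disjoint sections $E$ and $H$, with normal bundles $K_S$ and $-K_S$. For $\rho\ge1$ set
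$$\bar N_\rho=\sum_{(S,\beta)=\rho}\langle \mathrm{pt}^{\rho}\rangle^{X_d}_\beta,\qquad N_\rho=\sum_{(H,\beta)=\rho}\langle \mathrm{pt}^{\rho}\rangle^{Y_d}_\beta\,Q^{-(E,\beta)}\in\mathbb C(\!(Q)\!),$$
$$y=N_1-\bar N_1=Q^{-1}+\cdots,\qquad \nu=N_2-\bar N_2 .$$
Then $P=1/y$ is the mirror coordinate $P^\ell$ of [LWW]; see §3.4.

There is an embedding $\phi^*\colon H(X)\to H(Y)$, and dually a map $\beta\mapsto\bar\beta$ on curve classes (§1.2). For $n\ge0$, $\vec b\in H(X)^{\otimes n}$ and $0\ne\bar\beta\in\operatorname{NE}(X)$, put
$$\mathcal F=\sum_{\beta\mapsto\bar\beta}\langle\phi^*\vec b\rangle^Y_\beta\,Q^{-(E,\beta)}.$$
In [LWW] this is written $\langle\phi^*\vec b\rangle^{Y\searrow X}_{\bar\beta}Q^{-\tilde\beta}$, with $Q=Q^\ell$.

**Theorem 0.1** (= [LWW, Theorem 0.1]). *The series $\mathcal F$ continues to a multivalued meromorphic function of $y$ outside a finite set. Continue it along any path from $y=\infty$ to a sector at $y=0$.*

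1. *If $d\le4$, then $\mathcal F\to\langle\vec b\rangle^X_{\bar\beta}$ as $y\to0$.*
2. *If $d\ge5$, then $\mathcal F\in\mathbb C(\!(y)\!)[\![(\log y)^{-1}]\!]$. Its constant term $\mathcal F^{\rm reg}$ in $(\log y)^{-1}$ is holomorphic at $y=0$, with value $\langle\vec b\rangle^X_{\bar\beta}$.*
3. *If $d=7$ and the path is $P\in[0,\infty)$, then $\mathcal F=\mathcal F^{\rm reg}$. If $d\in\{5,6,8\}$, regularization cannot be omitted: $N_3$ is unbounded along every path.*

As in [LWW], the necessity of regularization refers to the local model, since a particular $\mathcal F$ may simply vanish. The path for $d=7$ is the one in [LWW, Theorem 0.3], and some choice of path is unavoidable (Remark 3.5).

We deduce Theorem 0.1 from a formal statement that does not distinguish between degrees.

**Theorem 0.2** (= Proposition 3.3 + Proposition 4.1). *There is a polynomial $\Psi(y,s)\in\mathsf O[s]$ such that*
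$$\mathcal F=\langle\vec b\rangle^X_{\bar\beta}+y\,\Psi(y,\nu/y).$$

We do not revisit the further results of [LWW] on modularity and special L-values.

### 0.2. Outline of the paper

**0.2.1. The earlier proof.** In [LWW], degeneration reduces the problem to $X_d$ and $Y_d$. Picard–Fuchs systems are then found for each del Pezzo threefold, and one and two point invariants are extracted from them. An induction through the reconstruction formula tracks all invariants in several rings of logarithmic derivatives. Degree 7 needs a separate two variable theory. A further induction passes to relative invariants. We keep the reduction to local models and replace the remaining steps.

**0.2.2. One differential equation.** Let $W(x)=\sum N_\rho\,x^{\rho-1}/(\rho-1)!$, and define $\bar W(x)$ likewise from the $\bar N_\rho$. In the quantum cohomology of $S$ at the point $x\,\mathrm{pt}$, we prove
$$W''=\int_S\frac{(W'+\mathrm{pt})^3}{W+c_1(S)-x\,\mathrm{pt}}.\tag{0.1}$$
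We also prove that $-\bar W$ is an eigenvalue of $c_1(S)-x\,\mathrm{pt}$, so $\bar W$ lies on the polar locus of (0.1). One substitution removes the pole and gives Theorem 0.2. Mirror theorems enter only to match our coordinate with that of [LWW] and to write it explicitly when $d=7$.

**0.2.3. Semistable reduction.** In [LWW, §4.1], the smoothing and a deformation making $E$ smooth are combined into a two parameter family. This is automatic when $\operatorname{Def}(\bar Y,p)$ is smooth. For $d\ge6$ that space can be singular, and we know no reference for the existence of the family. Appendix A constructs it.

**0.2.4. Related ideas.** Specializing constraints to a hyperplane section is a standard method [Va00, Ga02]. The eigenvalue formula for $\bar W$ is due to Brugallé and Georgieva for $\mathbb P^3$ [BG16], following an idea of Kollár. Nguyen [Ng26] proved it when the vanishing lattice has rank one, and Zahariuc [Zah18] has related formulas for $2\le d\le5$. The right side of (0.1) is Dubrovin's almost dual product [Du04]. Its link with the canonical bundle is known at the level of quantum D-modules [IMM16].

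## 1. Geometry of the transition

### 1.1. A two parameter deformation

We use the following facts from [Re80, §2], [Gr97, §5] and [Wi97, §2].

- The surface $E$ is integral and Gorenstein, and $\mathcal O_E(1):=\omega_E^{-1}=N_{E/Y}^{-1}$ is ample.
- For $d=1,2,3$, the germ $(\bar Y,p)$ is a hypersurface of weighted order $6,4,3$, in coordinates $u$ of weights $(3,2,1,1)$, $(2,1,1,1)$, $(1,1,1,1)$.
- For $d\ge3$, the germ lies in $\mathbb C^{d+1}$ and all weights are 1. Its tangent cone is Gorenstein and is the cone over $E\subset\mathbb P^d$.
- The map $\phi$ is the weighted blow-up of $p$.
- For $d\ge4$, the surface $E$ is smoothable in $\mathbb P^d$, is not a cone, and is normal unless $d=7$.

**Proposition 1.1.** *After a finite base change of $\mathfrak X\to\Delta_t$, there are an integer $k\ge1$ and a flat deformation $F(u,z,t)=0$ of $(\bar Y,p)$ over $(\mathbb C^2_{z,t},0)$ with the following properties.*

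1. *Its restriction to $z=t^k$ is the germ of $\mathfrak X$.*
2. *Give $z$ weight 1 and $t$ weight 0. Each $F_i$ has the same weighted order as $F_i(u,0,0)$, and the leading forms define a flat family of threefolds $Z_t$.*
3. *For small $t\neq0$, both $Z_t$ and $E_t=Z_t\cap\{z=0\}$ are smooth.*

*Proof for $d\le5$.* For $d\le4$ the germ of $\mathfrak X$ is a complete intersection. For $d=5$ it is Gorenstein of codimension 3, hence given by the Pfaffians of a skew $5\times5$ matrix (Buchsbaum–Eisenbud). Let $M(u,t)$ be the list of equations or of matrix entries. Any perturbation of $M$ gives a flat deformation.

After the base change $t\mapsto t^6$, the entries of $M(u,z)$ have weighted orders at least $6$, $4$, $3$, $2$, $1$ for $d=1,\dots,5$. Let $M_0(u,z)$ be a list of general forms of that weighted degree. Then $M(u,z)+(t-z)M_0(u,z)$ has the required properties, by Bertini's theorem. ∎

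The case $d\ge6$ is in Appendix A. Fix a small $t\ne0$ and put $X_d=Z_t$ and $S=E_t$. Then $-K_{X_d}=2S$. By the classification of del Pezzo threefolds [IP99], $d\le8$, and $b_2(X_d)=1$ unless $d\in\{6,7\}$. In all cases $b_2(X_d)<b_2(S)=10-d$. If $d=8$, then $S=\mathbb P^1\times\mathbb P^1$.

### 1.2. The symplectic sum

**Corollary 1.2.** *There is a symplectic deformation $Y'$ of $Y$, containing $S$ in the class $E$, such that $X$ is deformation equivalent to the symplectic sum $Y'\#_SX_d$. For $j=2,4,6$, extension by zero $H^j_c(Y'\setminus S)\to H^j(X)$ is bijective.*

*Proof.* We patch as in [Wi97, LR01, LWW]. Represent the family of Proposition 1.1 in a small ball. Near the boundary it is differentiably trivial, compatibly with a trivialization of $\mathfrak X$ outside the ball. Gluing in the rest of $\bar Y$ gives compact spaces $X_{z,t}$.

A Kähler form on $\bar Y$ is exact in the ball, so patching primitives near the boundary extends it to the $X_{z,t}$. For small $(z,t)$ these forms are symplectic, and for $z=t^k$ they tame the complex structure of $\mathfrak X_t$. The smooth $X_{z,t}$ are parametrized by the complement of a proper analytic subset. This is connected, so they are all deformation equivalent to $X$.

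Take the weighted blow-up along $u=z=0$, and perturb the form by a small relatively ample class. The fiber over $(0,t)$ becomes $Y'_t\cup_{E_t}Z_t$, where $Y'_t$ is a deformation of $Y$ and hence smooth. For fixed $t\ne0$, the family over $z$ is a semistable degeneration, holomorphic near $Z_t$. Its general fiber is the asserted sum, with $Y'=Y'_t$.

Curves in $E_t$ specialize to curves in $E$, and these are numerically proportional. So $H^2(Y')\to H^2(S)$ has rank one. Therefore $H^2_c(Y'\setminus S)$ and $H^4_c(Y'\setminus S)$ both have dimension $b_2(Y)-1$. The threefold $X_d\setminus S$ is affine with $b_1=0$, so our map is injective for $j=2$ and surjective for $j=4$. Since $b_2(X)=b_4(X)$, both are bijective. The case $j=6$ is clear. ∎

Extending these compactly supported classes by zero to $Y'$ defines $\phi^*$. Classes of positive degree on $\bar Y$ can be represented away from $p$, so this is the map $H(X)\cong H(\bar Y)\to H(Y)$ used in [LWW].

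## 2. Degeneration and specialization

We use the degeneration formula [LR01, Li02, IP04]. In genus zero it writes an invariant of $M\#_SZ$ as a sum over bipartite trees. Vertices contribute relative invariants of $(M,S)$ or $(Z,S)$. Each edge carries a contact order and the Künneth decomposition of the diagonal of $S$. The coefficients depend only on the weighted tree.

Let $(Z,S)$ be $(X_d,S)$ or $(Y_d,H)$, with inclusion $i$. In both cases $c_1(Z)=2S$. A $Z$-vertex with $\rho$ edges, total contact order $m\ge\rho$, and no interior markings has virtual dimension $m+\rho$. Its insertions have total degree at most $2\rho$. Hence:

> **(2.1)** At such a vertex, all contact orders are 1 and all insertions are points.

Write $\langle\,\mid\mathrm{pt}^\rho\rangle_\beta$ for the resulting relative invariant.

**Lemma 2.1.** *Let $\rho=(S,\beta)\ge1$ and $D,D'\in H^2(S)$. Then*

(a) $\langle\mathrm{pt}^\rho\rangle^Z_\beta=\langle\,\mid\mathrm{pt}^\rho\rangle_\beta$;

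(b) $\displaystyle\langle i_*D,i_*D',\mathrm{pt}^{\rho-1}\rangle^Z_\beta=(D,D')\langle\mathrm{pt}^\rho\rangle^Z_\beta+\sum_{i_*\beta'=\beta}\langle D,D',\mathrm{pt}^{\rho-1}\rangle^S_{\beta'}.$

*Proof.* Degenerate $Z$ to the normal cone of $S$. The new component is a copy of $Y_d$, attached along $E$. Move all insertions to its section $H\cong S$. By linearity we may represent them by general points and general very ample curves.

By (2.1), every edge has contact order 1 and carries the class $1$ on the new component. Consider a vertex there with $r$ edges, $k$ point insertions and $j\le2$ curve insertions. Let $m$ be the degree of its projection to $S$. Its $H$-degree is $m+r$, so a nonzero contribution requires
$$2(m+r)=2k+j.$$

*Case $m=0$.* The curve lies in a fiber. So $k\le1$, and $k=1$ forces $j=0$. This leaves $(r,k,j)=(1,1,0)$ and $(1,0,2)$. These are unobstructed simple fibers, contributing $1$ and $(D,D')$. The corresponding trees are stars around one $Z$-vertex. They give the right side of (a) and the first term of (b).

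*Case $m>0$.* A general moving rational curve on $S$ is free, so rational curves of degree $m$ form families of dimension at most $m-1$. Applying this to each component gives $k\le m-1$. Thus $r=0$, $j=2$ and $k=m-1$, and the vertex is the whole tree.

Moreover, exactly one component $C$ is not contracted in $S$. It maps birationally onto one of finitely many curves, which we may assume miss $D\cap D'$. The $m+1$ markings therefore have distinct images in $H$. Since the $H$-degree is $m$, the component $C$ lies in $H$. It then uses up the $H$-degree, so by stability it is the whole domain.

Near such a map $f$ we have $H^1(f^*\mathcal O(H))=0$, and evaluation at the $m+1$ markings is an isomorphism on $H^0(f^*\mathcal O(H))$. So the conditions $\mathrm{ev}_l\in H$ cut out $\overline{\mathcal M}_{0,m+1}(S,\beta')$ with its virtual class [KKP03]. This gives the second term of (b). ∎

## 3. Local models

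Put $\Lambda=\mathbb C(\!(Q)\!)[\![x]\!]$ and
$$\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\sum_{\beta,k}\langle a_1,\dots,a_n,\mathrm{pt}^k\rangle^{Y_d}_\beta\,Q^{-(E,\beta)}\frac{x^k}{k!},$$
so that $W=\langle\!\langle\mathrm{pt}\rangle\!\rangle$. Define $\langle\!\langle\cdots\rangle\!\rangle^S\in\mathbb C[\![x]\!]$ in the same way, without $Q$. The three point functions define associative quantum products. On $Y_d$ we write the product as $*$. On $S$, *all products and quotients below are quantum ones*, and $\int ab=(a,b)$. A prime on a series denotes $\partial_x$.

### 3.1. Invariants of $X_d$

Let $c=c_1(S)$. A *root* is an integral class $\alpha\in c^\perp\subset H^2(S)$ with $(\alpha,\alpha)=-2$. The Weyl group $G$ generated by the reflections in roots acts by monodromy, so it preserves GW invariants. Hence $A=H(S)^G[\![x]\!]$ is a Frobenius algebra. It contains
$$\mathsf a=\bar W+c-x\,\mathrm{pt},\qquad \mathsf b=\bar W'+\mathrm{pt}.$$

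Choose a root $\alpha$ whose image in $H_2(X_d)$ is zero. If $b_2(X_d)=1$, any root will do. For $d=6,7$, take a vanishing cycle of a Lefschetz pencil. For $a\in A$, the reflection in $\alpha$ negates $a\alpha$. Therefore $a\alpha=\chi(a)\alpha$ for an algebra homomorphism $\chi\colon A\to\mathbb C[\![x]\!]$.

**Lemma 3.1.**

(a) *We have $\chi(\mathsf a)=\chi(\mathsf b)=0$.*

(b) *On $A$, $\det(T+\mathsf a)=T^eU(T,x)$ with $U(0,0)\ne0$. Here $e=2$ for $d\le4$ and $e=1$ for $d\ge5$.*

(c) *There is $\mathsf h\in A$ with $\mathsf b=\mathsf a\mathsf h$, and $\bar W''=\int\mathsf a^2\mathsf h^3$.*

*Proof.* By the divisor and dimension axioms, inserting $c-x\,\mathrm{pt}$ multiplies the terms of $\langle\!\langle a,b\rangle\!\rangle^S$ with $\beta\ne0$ by $\deg a+\deg b-1$. Define $\epsilon\in A$ by $(\epsilon,a)=\chi(a)$ for $a\in A$. Then $a\epsilon=\chi(a)\epsilon$ and $\int\epsilon=1$.

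(a) Lemma 2.1(b) with $D=D'=\alpha$ gives
$$0=(\alpha,\alpha)\bar W+\langle\!\langle\alpha,\alpha\rangle\!\rangle^S.\tag{3.1}$$
The right side is $(\mathsf a\alpha,\alpha)$, and its derivative is $(\mathsf b\alpha,\alpha)$.

(b) First let $d\le4$. Then $G$ has type $D_5$, $E_6$, $E_7$ or $E_8$, so $c^\perp$ is irreducible and has no invariant cubic form. Hence $\alpha_1\alpha_2=(\alpha_1,\alpha_2)\epsilon$ for all $\alpha_1,\alpha_2\in c^\perp$. For a root $\alpha_1\perp\alpha$, associativity gives
$$0=\alpha_1(\alpha_1\alpha)=-2\chi(\epsilon)\alpha.$$
So $\epsilon\in\ker\chi$. Since $\mathsf a$ kills both $\epsilon$ and $A/\ker\chi$, the determinant is divisible by $T^2$. For every $d$ it is divisible by $T$, by (a).

It remains to compute at $x=0$. There $\mathsf a=c+\lambda$, where (3.1) gives $\lambda=\bar N_1=\frac12\sum(\alpha,l)^2$, summed over the lines $l\subset S$.

For $d\ne7$, the algebra $A$ has basis $1,c,\mathrm{pt}$. Let $n_m$ count rational curves of degree $m$ through $m-1$ points. Then
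$$c^2=d\,\mathrm{pt}+\tfrac{n_1}{d}\,c+4n_2,\qquad c\cdot\mathrm{pt}=\tfrac{4n_2}{d}\,c+3n_3 .$$
It follows that $\det(T+\mathsf a)=T(T^2+\kappa T-\mu)$, with
$$\kappa=3\lambda+n_1/d,\qquad \mu=8n_2-3\lambda^2-2\lambda n_1/d.$$
Here $n_1$ counts lines, together with the 12 rational anticanonical curves when $d=1$. For $d\ge5$, $n_2$ counts pencils of conics. For $d\le4$ we have just shown that $\mu=0$. The values are as follows, and they prove the claim.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6I | 6II | 8 |
|---|---|---|---|---|---|---|---|---|
| $n_1$ | 252 | 56 | 27 | 16 | 10 | 6 | 6 | 0 |
| $n_2$ | | | | | 5 | 3 | 3 | 2 |
| $\lambda$ | 60 | 12 | 6 | 4 | 3 | 2 | 3 | 0 |
| $\kappa$ | 432 | 64 | 27 | 16 | 11 | 7 | 10 | 0 |
| $\mu$ | 0 | 0 | 0 | 0 | 1 | 8 | −9 | 16 |

The columns 6I and 6II correspond to $\alpha$ lying in the factor $A_2$ or $A_1$ of the root system.

For $d=7$, let $l$ be the middle one of the three lines, and let $\sigma$ be the sum of the other two. Then $A$ has basis $1,l,\sigma,\mathrm{pt}$, and $\lambda=1$. The three lines, the two conic pencils and the net of cubics give
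$$\mathsf a=1+3l+2\sigma,\quad \mathsf al=\sigma+\mathrm{pt},\quad \mathsf a\sigma=4+2l+2\,\mathrm{pt},\quad \mathsf a\,\mathrm{pt}=3+4l+2\sigma+\mathrm{pt}.$$
So $\det(T+\mathsf a)=T(T^3+2T^2-17T+25)$. The cubic is irreducible modulo 2, so all roots are simple.

(c) These formulas show that $\mathsf a$ generates the algebra $A$ modulo $x$, hence over $\mathbb C[\![x]\!]$. So $\ker\chi=\mathsf aA$, which gives $\mathsf h$.

Let $\Theta=\deg-1$, a skew operator on $H(S)$. The homogeneity noted at the start of the proof gives, for $v\in A$,
$$(\mathsf av)'=\mathsf av'+\mathsf bv+\mathsf b\,\Theta v-\Theta(\mathsf bv).$$
By (a), $\epsilon=\mathrm{pt}+(\text{a divisor})-\bar W'$, so $\Theta\epsilon=\mathsf b$. Taking $v=\epsilon$ yields $\mathsf a\epsilon'=-\mathsf b^2$. Therefore
$$\int\mathsf a^2\mathsf h^3=\int\mathsf b^2\mathsf h=-(\mathsf b,\epsilon')=\bar W''.\qquad∎$$

### 3.2. Invariants of $Y_d$

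Let $V=(H^2\oplus H^6)(Y_d)\otimes\Lambda$, and write $W_a=\langle\!\langle a,\mathrm{pt}\rangle\!\rangle$. Define a linear map $a\mapsto a_S$ by restricting divisors to $H\cong S$ and sending $\mathrm{pt}$ to $\mathrm{pt}$. Set
$$\tau\colon V\to H(S)\otimes\Lambda,\qquad \tau(a)=a_S+W_a .$$
Since $\tau(E)=W_E=-Q\partial_QW$ is a unit of $\Lambda$, the map $\tau$ is bijective. It takes the divisors onto $B=(H^0\oplus H^2)(S)\otimes\Lambda$.

**Proposition 3.2.** *For $a_1,a_2,a_3\in V$,*
$$\langle\!\langle a_1,a_2,a_3\rangle\!\rangle=\int_S\frac{\tau(a_1)\tau(a_2)\tau(a_3)}{W+c-x\,\mathrm{pt}} .$$

*Proof.* Put $\hat H=H-x\,\mathrm{pt}$. Since $c_1(Y_d)=2H$, the product $*$ respects the parity of $\deg$. So
$$a\circ b=\hat H*a*b,\qquad g(a,b)=(\hat H*a,b)$$
define a commutative associative product and a pairing on $V$. We show that $\tau$ carries them to the quantum product and the pairing of $S$.

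*The pairing.* Inserting $\hat H$ multiplies the terms of $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle$ with $\beta\neq0$ by $\frac12\sum(\deg a_j-1)$. Hence, for a divisor $D$,
$$\hat H*D=i_*D_S+W_D,\qquad g(\mathrm{pt},\mathrm{pt})=2W',\qquad \tau(\hat H)=W+c-x\,\mathrm{pt}.$$
The first two formulas say that $g(a,b)=(\tau a,\tau b)$.

*Products of divisors.* Let $D_1,D_2$ be divisors and let $b\in V$. By Lemma 2.1(b),
$$\begin{aligned}
g(D_1\circ D_2,b)&=\langle\!\langle i_*D_{1S}+W_{D_1},\,i_*D_{2S}+W_{D_2},\,b\rangle\!\rangle\\
&=\langle\!\langle D_{1S},D_{2S},b_S\rangle\!\rangle^S+W_b\,(D_{1S},D_{2S})\\
&\qquad+W_{D_1}(D_{2S},b_S)+W_{D_2}(D_{1S},b_S)+W_{D_1}W_{D_2}(1,b_S)\\
&=\textstyle\int\tau(D_1)\tau(D_2)\tau(b).
\end{aligned}$$
Transport $\circ$ to $H(S)\otimes\Lambda$ by $\tau$. We have shown that $a\circ b=ab$ for $a,b\in B$.

*All products.* Let $b\in H^2(S)$. Since $b_2(S)\ge2$, there are $a_1,a_2\in H^2(S)$ with $(a_1,b)=0$ and $(a_1,a_2)=1$. Then $ba_1\in B$ and $a_1a_2\in\mathrm{pt}+B$. Associativity gives
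$$b\circ(a_1a_2)=(ba_1)\circ a_2=ba_1a_2.$$
So the two multiplications by $b$ agree everywhere. The same then holds for multiplication by $a_1a_2=a_1\circ a_2$. As $B$ and $a_1a_2$ span, the products coincide.

Finally, $\tau(\hat H)$ is invertible because $W(0)$ is transcendental over $\mathbb C$. Write $a_3=\hat H\circ b$. Then
$$\langle\!\langle a_1,a_2,a_3\rangle\!\rangle=g(a_1\circ a_2,b)=\int\tau(a_1)\tau(a_2)\tau(b),$$
and $\tau(b)=\tau(a_3)/\tau(\hat H)$. ∎

### 3.3. Comparison of point invariants

Put $\eta=W-\bar W$, so that $\eta(0)=y$ and $\eta'(0)=\nu$. Proposition 3.2 with three point classes is (0.1), that is,
$$\eta''+\bar W''=\int\frac{(\eta'+\mathsf b)^3}{\eta+\mathsf a}.\tag{3.2}$$

**Proposition 3.3.** *For every $\rho$ there is $\Psi_\rho\in\mathsf O[s]$ with $N_\rho=\bar N_\rho+y\,\Psi_\rho(y,\nu/y)$.*

*Proof.* Treat $y$ and $s$ as indeterminates. By Lemma 3.1(b), $y^2/(y+\mathsf a)$ has coefficients in $\mathsf O[\![x]\!]$. By Lemma 3.1(c),
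$$ys+\mathsf b=(y+\mathsf a)\mathsf h+y(s-\mathsf h).$$
Cube this, divide by $y+\mathsf a$, and integrate. We obtain
$$\int\frac{(ys+\mathsf b)^3}{y+\mathsf a}=\int\mathsf a^2\mathsf h^3+y\,\Xi=\bar W''+y\,\Xi,\qquad \Xi(y,s,x)\in\mathsf O[s][\![x]\!].$$
With $s=\eta'/\eta$, equation (3.2) therefore becomes
$$\eta'=\eta s,\qquad s'=\Xi(\eta,s,x)-s^2 .$$
The derivation $\partial_x+ys\,\partial_y+(\Xi-s^2)\partial_s$ preserves the ideal $(y)$ of $\mathsf O[s][\![x]\!]$. Apply it $\rho-1$ times to $y$ and set $x=0$. ∎

### 3.4. The mirror coordinate

In [LWW], $P^\ell$ is defined by the mirror identity $J^{Y_d}=I^{Y_d}$. This identity is given by [Br14, CG07] for the hypersurface $Y_d\subset\mathbb P_{X_d}(\mathcal O(-1)\oplus\mathcal O)$. Apart from the exponential prefactor,
$$I^{Y_d}=\sum_{m,n\ge0}J^{X_d}_m\,\frac{(H-E)^{\overline m}}{(E)^{\overline{n-m}}\,(H)^{\overline n}}\,(P^\ell)^m(P^\gamma)^n,\qquad (D)^{\overline m}=\frac{\prod_{j\le m}(D+j\hbar)}{\prod_{j\le0}(D+j\hbar)}.$$
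Here $J^{X_d}_m$ is the degree $m$ term of the $J$-function of $X_d$. Write its $H^0$-component as $a_m\hbar^{-2m}$, so that $a_1=\bar N_1$.

Terms with $m>n$ are divisible by $E$. So the mirror map is a shift along $E$, and it fixes $P^\ell P^\gamma$, the Novikov variable that we have set to 1. The $H^0$-component of the $\hbar^{-2}$ coefficient gives $N_1=1/P^\ell+\bar N_1$. Thus $P^\ell=1/y=P$. The $\hbar^{-1}$ coefficient gives
$$f:=\frac{\partial\log Q}{\partial\log P}=\sum_m m!^2a_m(-P)^m.\tag{3.3}$$

### 3.5. Asymptotic behavior of $\nu$

Set $x=0$, and define
$$\varphi=1/W_E=f/y,\qquad \psi=\nu\varphi,\qquad r_j=\int\frac{\mathsf b^j}{y+\mathsf a}\in\mathbb C(y).$$
Inserting $E$ acts as $-Q\partial_Q=\varphi^{-1}\partial_y$. Proposition 3.2 for $(E,E,\mathrm{pt})$ and $(E,\mathrm{pt},\mathrm{pt})$ gives
$$-\partial_y\log\varphi=r_0\nu+r_1,\qquad \partial_y\nu=r_0\nu^2+2r_1\nu+r_2.$$
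Equivalently,
$$\partial_y\begin{pmatrix}\varphi\\ \psi\end{pmatrix}=\begin{pmatrix}-r_1&-r_0\\ r_2&r_1\end{pmatrix}\begin{pmatrix}\varphi\\ \psi\end{pmatrix}.\tag{3.4}$$
Since $r_j=O(1/y)$, this system is Fuchsian at infinity. So the series $\varphi$ and $\psi$ converge, and they continue along all paths avoiding the poles.

For $d\ne7$, put $\Pi=y^2+\kappa y-\mu$. From the proof of Lemma 3.1 we have $d\,\mathsf b=\mathsf a^2-(\kappa-\lambda)\mathsf a$, together with $\int1=\int\mathsf a=0$ and $\int\mathsf a^2=d$. Hence
$$r_0=\frac d{y\Pi},\qquad r_1=\frac{y+\kappa-\lambda}{\Pi},\qquad r_2=\frac{r_1^2}{r_0}+\frac{2\lambda-\kappa-y}{d}.$$
Eliminating $\psi$ recovers the Picard–Fuchs equation of [LWW]:
$$\partial_y(y\Pi\,\partial_y\varphi)+(y+\lambda)\varphi=0.\tag{3.5}$$

**Lemma 3.4.** *Continue $\nu$ along a path to a sector at $y=0$.*

(a) *If $d\le4$, then $\nu/y$ is bounded.*

(b) *If $d\ge5$, then $\nu\in\mathbb C\{y\}[\![(\log y)^{-1}]\!]$ and $\nu^{\rm reg}\in y\,\mathbb C\{y\}$. If $\varphi$ is single valued near $0$, then $\nu=\nu^{\rm reg}$. Otherwise $N_3$ is unbounded.*

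(c) *If $d=7$ and the path is $P\in[0,\infty)$, then $\varphi$ is single valued near $0$. If $d\in\{5,6,8\}$, this happens for no path.*

*Proof.* (a) Here $\mu=0$. The point $y=0$ is a regular singularity of (3.5), with indicial equation $\kappa\theta(\theta+1)+\lambda=0$. Its roots are real because $4\lambda\le\kappa$. So $y\,\partial_y\log\varphi$ is bounded, and hence so is
$$\nu/y=-(\partial_y\log\varphi+r_1)/(yr_0).$$

(b) By Lemma 3.1, $0$ is a simple eigenvalue of $\mathsf a$, and $\mathsf b$ vanishes on its eigenspace. So $r_j$ is regular at $0$ for $j\ge1$. The function $r_0$ has a simple pole, whose residue $r$ is nonzero because the pairing is nondegenerate.

The residue of (3.4) is therefore nilpotent, and every solution has the form
$$(\varphi,\psi)=(C_1-rC_2\log y)\,v_1+C_2v_2.$$
Here $v_1,v_2$ are holomorphic, with $v_1(0)=(1,0)$ and $v_2(0)=(0,1)$. This gives the expansion of $\nu$, and shows that $\nu^{\rm reg}$ is the ratio of the second entry of $v_1$ to the first.

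If $C_2=0$, then $\nu=\nu^{\rm reg}$. If $C_2\ne0$, then $\nu\sim-1/(r\log y)$, and (3.2) gives
$$N_3=r_0\nu^3+O(1)\sim-\frac1{r^2\,y\log^3y}.$$

(c) For $d\in\{5,6,8\}$, equation (3.5) is one of Zagier's cases D, A, C, G [Za09]. In each, a modular function $P(\tau)$ uniformizes the complement of the four singular points, with $P(i\infty)=0$, and $f(P(\tau))$ is a modular form of weight one. Our path lifts to one ending at a cusp other than $i\infty$. A parabolic element fixing this cusp has nonzero lower left entry, so it multiplies $f$ by a nonconstant factor.

For $d=7$, the threefold $X_7$ is the blow-up of $\mathbb P^3$ at a point. It is toric, and [Gi98] gives
$$a_m=\sum_j\frac1{(m-j)!\,(m-2j)!\,j!^3}.$$
By (3.3), for large $y$ the function $\varphi$ is the constant term in $\xi,\zeta$ of
$$\bigl(y+(1+\zeta)(1+\xi^{-1}+\xi/\zeta)\bigr)^{-1}.$$
Integrate over $\xi$, and shrink the $\zeta$-contour onto the branch cut. This gives
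$$\varphi=\frac1\pi\int_0^{w^2}\frac{d\zeta}{\sqrt{4\zeta(1+\zeta)^2-\zeta^2(y+1+\zeta)^2}},\qquad y=\frac{(2-w)(1+w^2)}{w}.$$
For $w>0$ we have $dy/dw=-2(w+w^{-2}-1)<0$. So for every real $y$, the radicand has $w^2$ as its only positive zero, and this zero is simple. The integral is thus real analytic on $y\ge0$, including at $y=0$. ∎

**Remark 3.5.** For $d=7$, some other path does require regularization. All finite poles of (3.4) are simple, with nilpotent residues. If $C_2$ vanished on every branch, all branches of $(\varphi,\psi)$ would be proportional. Unipotence would then make $\varphi$ single valued, hence entire. This contradicts $\varphi\sim1/y$ at infinity.

## 4. From local to global

The following reduction is that of [LWW, §4.3], shortened by Lemma 2.1(a).

**Proposition 4.1.** *There is a polynomial $\Phi$, depending on $\vec b$ and $\bar\beta$, such that*
$$\langle\vec b\rangle^X_{\bar\beta}=\Phi(\bar N_1,\bar N_2,\dots),\qquad \mathcal F=\Phi(N_1,N_2,\dots).$$

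*Proof.* By the fundamental class axiom we may assume that all insertions have positive degree. By Corollary 1.2 they are then supported in $Y'\setminus S$. Apply the degeneration formula to $X=Y'\#_SX_d$, and to $Y'=Y'\#_SY_d$ with $Y_d$ attached along $H$.

In both formulas the condition on the curve class is the same: the total class $\beta_0$ of the $Y'$-vertices maps to $\bar\beta$. Since $\bar\beta\ne0$, there is at least one such vertex. All other vertices obey (2.1). So the two formulas involve the same trees, with the same coefficients and the same relative invariants of $(Y',S)$.

Sum over the classes at a vertex of valence $\rho$ on the other component. By Lemma 2.1(a), the result is $\bar N_\rho$ in the first formula. In the second, the class $E$ specializes to the section $E\subset Y_d$, so the result is $N_\rho$.

Finally, a tree has $(E,\beta_0)$ edges. The symplectic class of $Y'$ has the form $\phi^*\omega-\varepsilon E$, so $\beta_0$ has area $(\omega,\bar\beta)-\varepsilon(E,\beta_0)>0$. This bounds both the number of edges and the area. By Gromov compactness, only finitely many trees contribute. ∎

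*Proof of Theorems 0.2 and 0.1.* Substituting Proposition 3.3 into Proposition 4.1 gives Theorem 0.2. In particular $\mathcal F\in\mathbb C(y)[\nu]$, so $\mathcal F$ continues together with $\nu$.

Lemma 3.4(a) now gives part (1) of Theorem 0.1. Taking the constant term in $(\log y)^{-1}$ is a ring homomorphism, so for $d\ge5$
$$\mathcal F^{\rm reg}=\langle\vec b\rangle^X_{\bar\beta}+y\,\Psi(y,\nu^{\rm reg}/y).$$
Lemma 3.4(b) gives part (2). Together with Lemma 3.4(c), it also gives part (3). ∎

## Appendix A. On deformations in degree $d\ge6$

Write $R_Z$ for the homogeneous coordinate ring of a projective scheme $Z$.

**Lemma A.1.** *Let $d\ge6$. Let $Z\subset\mathbb P^{d+1}$ be such that $R_Z/(z)=R_E$, for a linear nonzerodivisor $z$. Suppose $Z$ is not a cone. Then $Z$ has hypersurface singularities, and $H^1(N_Z(j))=0$ for $j\ge-1$. The Hilbert scheme is smooth at $Z$, and a general nearby threefold is smooth with smooth section $z=0$.*

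*Proof.* The threefold $Z$ is integral and arithmetically Gorenstein, with $\omega_Z=\mathcal O(-2)$. Projection from a point of multiplicity $m$ gives a nondegenerate threefold in $\mathbb P^d$ of degree at most $d-m$. So $m\le2$. Cohen–Macaulay double points are hypersurface singularities.

By the Euler sequence, $H^1(N_Z(j))$ injects into $\operatorname{Ext}^2(\Omega_Z,\mathcal O(j))$. We show that this group vanishes for $j\ge-1$. Let $\mathcal T=\mathcal Ext^1(\Omega_Z,\mathcal O)$, a line bundle on the Jacobian subscheme.

*The normal case.* A general hyperplane section through any given point is a normal Gorenstein del Pezzo surface. Its embedding dimensions are too small for it to be a cone, so it has Du Val singularities [HW81]. Thus $Z$ is compound Du Val, hence canonical.

On a log canonical projective threefold, $H^1(\Omega^{**}\otimes\mathcal L^{-1})=0$ for ample $\mathcal L$ [GKP14, Proposition 4.3]. There is also an exact sequence
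$$0\to\Omega_Z\to\Omega_Z^{**}\to\mathcal Ext^2(\mathcal T,\mathcal O)\to0.$$
By Serre duality, it therefore suffices to prove $H^1(\mathcal T(j))=0$.

The singularities of a general hyperplane section form a subsystem of $A_2\times A_1$. So the singular curves $\Gamma$ of $Z$ are lines or conics of transversal type $A_1$, and at most one line of type $A_2$. Put $L=\mathcal T|_\Gamma$, and let $\mathcal V$ be the rank three bundle of Zariski tangent spaces along $\Gamma$ modulo $T_\Gamma$. Adjunction gives
$$\deg\mathcal V=\deg L+2\deg\Gamma-2.$$
The Hessian of a local equation defines a map $S^2\mathcal V\to L$.

In type $A_1$, the Hessian determinant vanishes on a divisor $D$ of degree $3\deg L-2\deg\mathcal V$. By Cramer's rule, a local lift of this determinant multiplies the ideal of $\Gamma$ into the Jacobian ideal. So the subsheaf of $\mathcal T$ supported on $\Gamma$ maps to $L$ with kernel of finite length and image containing $L(-D)$. Since $\deg L(-D)=4\deg\Gamma-4$, the $j$-th twist of this subsheaf has no $H^1$.

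In type $A_2$, the generic kernel of the Hessian is a line subbundle $K\subset\mathcal V$. The discriminant on $\mathcal V/K$ gives $\deg K\ge0$. The cubic term is a nonzero map $K^3\to L$, so $\deg L\ge3\deg K$. Divide $\mathcal T$ by the sections supported on points and $A_1$-curves. The quotient is an extension of $L$ by $L\otimes K^{-1}$, both of nonnegative degree. This finishes the normal case.

*The non-normal case.* Now $E$ is non-normal, so $d=7$. By the classification [BP10, Theorem 6.2], $Z$ is obtained from the scroll $\tilde Z=S(1,1,5)$ by folding the quadric $\Sigma=S(1,1)$ two to one onto a plane $\Sigma'$. The branch curve is a conic $\Gamma$. We have $-K_{\tilde Z}=\mathcal O(2)\otimes\mathcal O(\Sigma)$ and $(\Sigma,\Gamma)=-3$.

The local equation $u_1^2=u_2^2u_3$ gives two exact sequences on $Z$:
$$0\to T_{\tilde Z}(-\Sigma)\to T_Z\to T_\Sigma^+\to0,$$
$$0\to\mathcal T|_\Gamma\otimes\mathcal O_\Gamma(-\Sigma)\to\mathcal T\to\mathcal T|_{\Sigma'}\to0 .$$
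Here $T_\Sigma^+$ is the part invariant under the folding involution.

Since $T_{\tilde Z}(-\Sigma)(j)=\Omega^2_{\tilde Z}(j+2)$, Nakano vanishing and $H^2(T_\Sigma(j))=0$ give $H^2(T_Z(j))=0$. On the line $E\cap\Sigma'$, the sheaf $\mathcal T$ is a quotient of $N_{E/Y}=\mathcal O(-1)$. Hence $\mathcal T|_{\Sigma'}=\mathcal O(-1)$, and the left term of the second sequence has degree $-2+3=1$. So $H^1(\mathcal T(j))=0$. Together these give the vanishing of $\operatorname{Ext}^2$.

*Smoothing.* The case $j=0$ shows that the Hilbert scheme is smooth at $Z$. The case $j=-1$ shows that intersecting with $z=0$ is a smooth map of Hilbert schemes. As $E$ is smoothable, a general nearby threefold has smooth section, and hence isolated singularities. These are compound Du Val as above, so they are terminal. Gorenstein terminal Fano threefolds are smoothable [Na97]. The embedding extends to the smoothing because $H^2(\mathcal O)=H^1(\mathcal O(1))=0$. ∎

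*Proof of Proposition 1.1 for $d\ge6$.* The Gorenstein ring $R_E$ has $h$-vector $(1,d-2,1)$. So its ideal is generated by a row $q$ of independent quadrics, with linear relations. Lift these to equations $F(u,t)$ of $\mathfrak X$ and a matrix $R(u,t)$ with $FR=0$. Let $F^{(0)}(t)$ and $F^{(1)}(u,t)$ be the parts of $F$ of degree 0 and 1 in $u$.

*Choice of $k$.* Since $E$ is not a cone, the map $v\mapsto\partial_vq$ is injective. By the implicit function theorem, we may translate $u$ by a function of $t$ so that $F^{(1)}$ lies in a fixed complement of its image. Put
$$k=\min\bigl(\operatorname{ord}_tF^{(1)},\ \tfrac12\operatorname{ord}_tF^{(0)}\bigr).$$
This is finite because $\mathfrak X_t$ is smooth, and it is an integer after the base change $t\mapsto t^2$.

Then $F\in(u,t^k)^2$. Also $R\in(u,t^k)$. Indeed, give $u$ weight $k$ and $t$ weight 1. If $R(0,t)$ had order less than $k$, the lowest part of $FR=0$ would give a constant relation among the $q_i$.

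We can therefore write $F$ and $R$ as the restrictions to $z=t^k$ of series $F(u,z,t)\in(u,z)^2$ and $R(u,z,t)\in(u,z)$. They satisfy
$$FR=(t^k-z)\,J,\qquad J\in(u,z)^3 .$$
Let $F_0$ and $R_0$ be their parts of degree 2 and 1 in $(u,z)$. Then $F_0R_0\equiv0\pmod{t^k}$.

At $t=0$, the quadrics $F_0=q+zF^{(1)}_k+z^2F^{(0)}_{2k}$ define a threefold $Z$; the lower indices denote Taylor coefficients in $t$. The relations lift, so $z$ is a nonzerodivisor on $R_Z$. Moreover $Z$ is not a cone. A vertex cannot lie on $E$, and a vertex $(v:1)$ would give $\partial_vq+F_k^{(1)}=0$. This forces $v$, $F^{(1)}_k$ and $F^{(0)}_{2k}$ to vanish, contrary to the choice of $k$. So Lemma A.1 applies.

*Correction.* We now change $F$ and $R$ by multiples of $t^k-z$ until $FR=0$.

Modulo $t^k$, the pair $(F_0,R_0)$ is a deformation of $Z$. By Lemma A.1 it extends to a family $\mathcal Z$ over $\mathbb C[\![t]\!]$ whose generic fiber is smooth, with smooth section $z=0$. Equations and relations lift because $Z$ is arithmetically Cohen–Macaulay. After a first change, we may thus assume that $F_0$ defines $\mathcal Z$ and that $F_0R_0=0$.

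Suppose $J\in(u,z)^{j+3}$ with $j\ge1$, and let $J_j$ be its part of degree $j+3$. Then $t^kJ_j$ is the usual obstruction cocycle of degree $j$ for $R_{\mathcal Z}$. Since $R_{\mathcal Z}$ has no $t$-torsion, $J_j$ is a cocycle too.

For such a cone, Schlessinger's comparison gives $T^2(R_Z)_j\subset H^1(N_Z(j))=0$; see [St03]. By Nakayama's lemma, $T^2(R_{\mathcal Z}/\mathbb C[\![t]\!])_j=0$. Hence $J_j=F_jR_0+F_0R_j$, for forms $F_j$ and $R_j$ of degrees $j+2$ and $j+1$. Subtracting $(t^k-z)F_j$ from $F$ and $(t^k-z)R_j$ from $R$ puts $J$ in $(u,z)^{j+4}$.

In the limit we obtain formal corrections, in $(t^k-z)(u,z)^2$ and $(t^k-z)(u,z)$, that solve the analytic equation $FR=0$. Artin's approximation theorem [Ar68] gives convergent corrections that agree with them to any prescribed order. If the order is high enough, $Z_t$ and $E_t$ remain smooth for small $t\neq0$. ∎
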